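\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kp}{\mathsf{KP}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\sac}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\pca}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\dca}{\Delta^1_2\text{-}\mathsf{CA}_0}
\newcommand{\pcas}{(\Pi^1_1\text{-}\mathsf{CA}^*)}
\newcommand{\cnt}{(\mathsf{Cnt})}
\newcommand{\TI}{\mathit{TI}}
\newcommand{\TIn}{\Phi^1_n\text{-}\TI}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\ltwo}{\mathrm{L}_2}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Hf}{\mathfrak{H}}
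\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\Prog}{\mathit{Prog}}
\newcommand{\Iso}{\mathit{Iso}}
\newcommand{\der}[2]{\vdash^{#1}_{#2}}
\newcommand{\ah}{\widehat{\alpha}}

\title{The second order part of Kripke-Platek set theory\\ and of its fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
The admissible extension of a theory $T$ of second order arithmetic is Kripke-Platek set theory $\kp$ together with the requirement that the subsets of $\omega$ satisfy $T$. J\"ager and Rathjen determined its second order theorems when $T$ is $\pca$, $\atr$ or $\mathsf{BI}$. We do so for every $T$: they are axiomatized by $T$, $\Sigma^1_1$ choice, and transfinite induction below the Bachmann-Howard ordinal $\BH$. We obtain equally exact results when $\in$-induction is restricted to $\Sigma_1$ formulas or to $\Pi_n$ formulas, $n\geq 2$.

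These results follow from a characterization of the countable nonstandard structures that extend to models of the respective set theory without acquiring new numbers or sets of numbers. In its proof, a generic initial segment of the ordinal notations takes the place of cut elimination.

We also prove the conjecture of J\"ager and Rathjen that the admissible extension of $\pca$ has the proof-theoretic ordinal $\psi_0(\Omega_\omega\cdot\BH)$.
\end{abstract}

\section{Introduction}

Let $T$ be a theory in the language $\ltwo$ of second order arithmetic. Its admissible extension $\kp+T^*$ consists of Kripke-Platek set theory with infinity and the axioms of $T$, read as statements about $\omega$ and its subsets. Which new theorems of second order arithmetic does it prove? J\"ager and Rathjen \cite{JR} showed that for $\Pi^1_1$ comprehension the gain is exactly the schema $\TI({<}\BH)$ of transfinite induction below the Bachmann-Howard ordinal. They obtained the same answer for $\atr$, and by the deduction theorem this covers all $T\supseteq\atr$. They left open the proof-theoretic ordinal of their main system $\kp+\pcas$, conjecturing it to be $\psi_0(\Omega_\omega\cdot\BH)$.

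We strengthen their theorem in three ways. First, we remove all assumptions on $T$ and keep track of the amount of $\in$-induction. Let $\kp_1$ have $\in$-induction for $\Sigma_1$ formulas, $\kp_n$ for $\Pi_n$ formulas if $2\leq n<\infty$, and $\kp_\infty=\kp$ for all formulas. Let $\Phi^1_n$ be the corresponding class of $\ltwo$ formulas. For every $T$, the theories
\[ \kp_n+T^* \qquad\text{and}\qquad T+\sac+\TIn({<}\theta_n) \]
prove the same $\ltwo$ sentences, even if we add to the former that all sets are countable (Theorem~\ref{t:cons}). Here $\theta_1=\psi_0(\Omega^\omega)$, $\theta_2=\psi_0(\Omega^{\Omega^\omega})$, and so on, and $\theta_\infty=\BH$.

Second, we pass from theories to individual models. A countable $\ltwo$ structure with nonstandard numbers is the second order part of a model of $\kp_n$ if and only if it satisfies $\sac$ and $\Phi^1_n$ transfinite induction up to some nonstandard term of the canonical sequence converging to $\theta_n$ (Theorem~\ref{t:models}). No saturation is assumed, and countability cannot be dropped. As with Barwise's admissible cover \cite{Ba}, the given structure is left intact.

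Third, we prove the conjecture. More generally, the ordinal of $\kp_n+\pcas$ is $\psi_0(\Omega_\omega\cdot\theta_n)$ for $2\leq n\leq\infty$ (Theorem~\ref{t:ordinal}).

The next two sections fix the theories and the ordinal notations, and Section~\ref{s:lower} derives the second order axioms in $\kp_n$. For the converse we build a universe of sets from those trees whose ranks lie in an initial segment $I$ of the notations. Collection holds as soon as $I$ has no supremum. The difficulty is $\in$-induction: although the complement of $I$ has no least element, the nonempty subsets of $I$ that are definable from $I$ must have one. Section~\ref{s:generic}, the main new ingredient, achieves this by making $I$ generic for a tower of partial orders. It is inspired by the $\alpha$-large intervals of Ketonen and Solovay \cite{KeSo}, their use by Avigad and Sommer \cite{AS} in the ordinal analysis of arithmetic, and Kaye's generic cuts \cite{Ka}. In Section~\ref{s:reduction} we construct the model. Trees of bounded rank, and the use of $\Sigma^1_1$ choice to collect them, are taken from \cite{JR}.

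Section~\ref{s:ordinal} computes the ordinals, using iterated well-founded parts and Buchholz's operator controlled derivations \cite{Bu92}. The last section deals with $\omega$-models and uncountable models.

\section{$\kp_n$ and $T^*$}

The theory $\kp^-$ consists of Extensionality, Pair, Union, $\Delta_0$ separation, $\Delta_0$ collection, and the axiom that the finite ordinals form a set $\omega$. Throughout, $n$ ranges over $1,2,\ldots,\infty$. We put
\[ \Phi_1:=\Sigma_1,\quad \Phi^1_1:=\Sigma^1_1,\qquad
   \Phi_n:=\Pi_n,\quad \Phi^1_n:=\Pi^1_n\quad(2\leq n<\infty), \]
and $\Phi_\infty$ and $\Phi^1_\infty$ comprise all formulas of set theory and of $\ltwo$, respectively. Parameters are always permitted. $\kp_n$ is $\kp^-$ plus
\[ \forall x((\forall y\in x)A[y]\to A[x])\to\forall xA[x]\qquad\text{for }A\in\Phi_n. \]
All these theories contain $\kp_1$, which suffices for the familiar basic results: $\Sigma$ collection, $\Delta$ separation, transitive closures, $\Sigma$ recursion, and the equivalence of $\Sigma$ formulas with $\Sigma_1$ formulas.

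For second order arithmetic we follow Simpson \cite{Si}. The \emph{second order part} of a model of $\kp_1$ is the $\ltwo$ structure formed by its finite ordinals and its subsets of $\omega$. The corresponding translation of a formula $F$ or a theory $T$ is written $F^*$ or $T^*$. It maps $\Phi^1_n$ into $\Phi_n$. The axiom $\cnt$ says that every set has an injection into $\omega$.

\begin{remark}\label{r:param}
The schema $\pcas$ of \cite{JR} asserts the existence of
\[ \{x\in\omega:(\forall y\subseteq\omega)D[x,y]\} \]
for $\Delta_0$ formulas $D$ with arbitrary set parameters. (It is formulated there with relation variables, which the schema makes interchangeable with subsets of $\omega$.) It implies $(\pca)^*$, and over $\kp_1+\cnt$ the converse holds too: $D[x,y]$ is arithmetical in $y$ and a code on $\omega$ for a transitive set containing $\omega$ and the parameters.
\end{remark}

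\section{Ordinal notations}

We use Buchholz's collapsing functions \cite{Bu86,BS}. As in \cite{JR}, the closure operations include $\xi\mapsto\omega^\xi$.

\begin{definition}
Let $\Omega_0:=0$ and $\Omega_\nu:=\aleph_\nu$ for $1\leq\nu\leq\omega$. By recursion on $\alpha$, simultaneously for all $k<\omega$, let $C_k(\alpha)$ be the least set such that
\begin{enumerate}[(i)]
\item $\Omega_k\cup\{\Omega_\nu:\nu\leq\omega\}\subseteq C_k(\alpha)$,
\item $C_k(\alpha)$ is closed under $+$ and $\xi\mapsto\omega^\xi$,
\item $\psi_j(\xi)\in C_k(\alpha)$ whenever $j<\omega$, $\xi\in C_k(\alpha)\cap\alpha$ and $\xi\in C_j(\xi)$.
\end{enumerate}
Let $\psi_k(\alpha)$ be the least ordinal outside $C_k(\alpha)$. We write $\Omega,C,\psi$ for $\Omega_1,C_0,\psi_0$.
\end{definition}

The following facts are standard; see \cite{Bu86,BS}.

\begin{lemma}\label{l:ord}\quad
\begin{enumerate}[(1)]
\item $C_k(\alpha)\cap\Omega_{k+1}=\psi_k(\alpha)$, and this is an $\varepsilon$-number strictly between $\Omega_k$ and $\Omega_{k+1}$.
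\item $C_k(\alpha)$ is weakly increasing in $k$ and $\alpha$, and continuous in $\alpha$.
\item An ordinal belongs to $C_k(\alpha)$ iff the exponents of its Cantor normal form do. Hence $C_k(\alpha)$ is closed under multiplication and $\xi\mapsto\Omega^\xi$.
\item If $k\leq j$ and $\xi\in C_j(\xi)$, then $\psi_j(\xi)\in C_k(\alpha)$ iff $\xi\in C_k(\alpha)\cap\alpha$.
\end{enumerate}
\end{lemma}

In particular, $\xi\in C_k(\xi)$ and $\xi<\alpha$ imply $\psi_k(\xi)<\psi_k(\alpha)$. Every element of $C(\varepsilon_{\Omega_\omega+1})$ has a unique \emph{notation}. It is either some $\Omega_\nu$, or a Cantor normal form that does not denote an $\varepsilon$-number, or a term $\psi_j(\xi)$ with $\xi\in C_j(\xi)$. On notations, the order, the arithmetical operations and the relation $\xi\in C_k(\alpha)$ are primitive recursive. Peano arithmetic proves the laws of ordinal arithmetic and Lemma~\ref{l:ord} for notations, where $\psi_k(\alpha)$ is formed only if $\alpha\in C_k(\alpha)$.

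We define finite sets $K_k(\alpha)$ of subterms of a notation $\alpha$. Put $K_k(\Omega_\nu):=\varnothing$, take the union over the exponents in the case of a Cantor normal form, and put
\[ K_k(\psi_j(\xi)):=\{\psi_j(\xi)\}\ \text{ if }j<k,\qquad
   K_k(\psi_j(\xi)):=K_k(\xi)\ \text{ if }j\geq k. \]

Let $E_0(\alpha):=\alpha$ and $E_{k+1}(\alpha):=\Omega^{E_k(\alpha)}$. For $m<\omega$ we set
\[ \delta_n(m):=\psi(E_n(m))\ \ (n<\infty),\qquad \delta_\infty(m):=\psi(E_m(1)),\qquad
   \theta_n:=\sup_m\delta_n(m). \]
Thus $\theta_n=\psi(E_n(\omega))$ for finite $n$, and $\theta_\infty=\psi(\varepsilon_{\Omega+1})=\BH$. The schema $\TIn(\delta)$ is transfinite induction for $\Phi^1_n$ formulas along the notations below $\delta$, and $\TIn({<}\theta)$ is the union of these schemas for $\delta<\theta$. For $n=\infty$ we omit the prefix.

\section{Second order theorems of $\kp_n$}\label{s:lower}

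Although $\kp$ has no axiom of choice, collection yields $\Sigma^1_1$ choice by the familiar leftmost path argument.

\begin{lemma}\label{l:ac}
$\kp_1$ proves $(\sac)^*$.
\end{lemma}

\begin{proof}
The axioms of $\aca$ are immediate. Assume $\forall i\exists X F[i,X]$, where we may suppose $F$ to be arithmetical. The normal form theorem \cite[V.5.4]{Si} gives a sequence of trees $T_i$ such that $T_i$ has a path and every path through $T_i$ uniformly computes an $X$ with $F[i,X]$. By collection, some set $b$ contains a path through each $T_i$. By separation we can form the sequence of the trees $T_i'$ consisting of the nodes that lie on a path through $T_i$ belonging to $b$. These trees are nonempty and have no leaves, so the sequence of their leftmost paths exists. It computes the required choice sequence.
\end{proof}

We now argue in $\kp_n$, with Greek letters ranging over the notations below $\varepsilon_{\Omega+1}$. Let $W$ be the $\Sigma_1$ class of those $\xi<\Omega$ whose set of predecessors is order isomorphic to an ordinal. It is an initial segment. The isomorphisms are unique, so by $\Sigma$ collection $W$ contains every $\xi<\Omega$ whose predecessors all lie in $W$. Induction along $W$ is available for $A\in\Phi_n$: if $g$ maps the ordinal $a$ isomorphically onto the predecessors of $\xi$, apply $\in$-induction to $x\in a\to A[g(x)]$.

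By $\Sigma_1$ induction on $\eta\in W$ we get $\xi+\eta\in W$ for $\xi\in W$. A second such induction gives $\omega^\eta\in W$, since every nonzero notation below $\omega^\eta$ lies below some $\omega^{\eta'}\cdot i$ with $\eta'<\eta$ and $i<\omega$.

\begin{lemma}\label{l:wo}
For every natural number $m$, $\kp_n$ proves $\delta_n(m)\in W$.
\end{lemma}

\begin{proof}
As $\delta_\infty(m)=\delta_m(1)$ for $m\geq 1$, we may assume that $n$ is finite. We use Gentzen's jump with base $\Omega$. The class $V:=\{\alpha:K_1(\alpha)\subseteq W\}$ is $\Sigma_1$, we have $V\cap\Omega=W$, and a notation belongs to $V$ iff its exponents do. Moreover, for $\alpha\in V$ and $\beta>0$,
\begin{equation}\label{e:dec}
\alpha<\gamma+\Omega^\beta\ \Longrightarrow\
(\exists\beta'\in V\cap\beta)(\exists\xi\in W)(\alpha<\gamma+\Omega^{\beta'}\cdot\xi).
\end{equation}
This is trivial for $\alpha\leq\gamma$. Otherwise $\alpha=\gamma+\alpha'$ for a final part $\alpha'$ of the Cantor normal form of $\alpha$. Write the leading exponent of $\alpha'$ as $\Omega\cdot\beta'+\eta$ with $\eta<\Omega$, and take $\xi:=\omega^{\eta+1}$.

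Write $F^\downarrow[\gamma]$ for $(\forall\alpha\in V\cap\gamma)F[\alpha]$, and call $F$ progressive if $F^\downarrow[\gamma]$ implies $F[\gamma]$ for all $\gamma\in V$. Define
\begin{align*}
F_1[\alpha]&\;:=\;C(\alpha)\cap\Omega\subseteq W,\\
F_{k+1}[\beta]&\;:=\;(\forall\gamma\in V)(F_k^\downarrow[\gamma]\to F_k^\downarrow[\gamma+\Omega^\beta]).
\end{align*}
Assume $F_1^\downarrow[\alpha]$. By induction on the length of $\eta\in C(\alpha)\cap\varepsilon_{\Omega+1}$ we obtain $\eta\in V$. Indeed, if $\eta=\psi(\xi)$, then $\xi\in C(\alpha)\cap\alpha$, hence $\xi\in V$, hence $F_1[\xi]$, and so $\eta\in W$. The other cases are trivial. Thus $F_1[\alpha]$ holds. The converse implication is clear. So $F_1$ is progressive and $F_1^\downarrow$ is equivalent to a $\Sigma_1$ formula. It follows that, up to equivalence, $F_k^\downarrow\in\Phi_k$ for all $k\geq1$.

Suppose that $k\leq n$ and $F_k$ is progressive. To see that $F_{k+1}$ is progressive, assume $F_{k+1}^\downarrow[\beta]$ and $F_k^\downarrow[\gamma]$ with $\beta,\gamma\in V$. If $\beta=0$, then $F_k^\downarrow[\gamma+1]$ follows at once. Otherwise, for each $\beta'\in V\cap\beta$, induction on $\xi\in W$ gives $F_k^\downarrow[\gamma+\Omega^{\beta'}\cdot\xi]$; the successor step uses $F_{k+1}[\beta']$. Now \eqref{e:dec} yields $F_k^\downarrow[\gamma+\Omega^\beta]$.

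So $F_1,\ldots,F_{n+1}$ are progressive, and $F_{n+1}[m]$ follows in $m+1$ steps. For $\beta\in V$ and $k\leq n$, taking $\gamma=0$ shows that $F_{k+1}[\beta]$ implies $F_k[\Omega^\beta]$. We arrive at $F_1[E_n(m)]$, and hence $\delta_n(m)\in W$.
\end{proof}

\begin{corollary}\label{c:lower}
$\kp_n$ proves the translation of $\TIn({<}\theta_n)$. If a model of $\kp_n$ has nonstandard numbers, its second order part satisfies $\TIn(\delta_n(c))$ for some nonstandard $c$.
\end{corollary}

\begin{proof}
Use induction along $W$. For the second assertion note that, by $\Sigma_1$ induction, the formula $\delta_n(x)\in W$ cannot define the standard numbers.
\end{proof}

\section{Generic cuts}\label{s:generic}

In this section $\Mf$ is a countable model of $\aca+\TIn(\delta_n(c))$, where $c$ is a nonstandard number of $\Mf$. Greek letters range over the notations of $\Mf$, and \emph{definable} means definable in $\Mf$ with number and set parameters. The index $k$ is always standard. Let $\pi$ be $E_n(c)$ if $n<\infty$ and $E_c(1)$ otherwise, so that $\delta_n(c)=\psi(\pi)$.

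\subsection{Large conditions}

\begin{definition}
We define partial orders $P_k$ and, for $p\in P_k$, notations $p^-,p^+$, a set $C_p$, and the property of being \emph{$\alpha$-large}.
\begin{enumerate}
\item $P_0$ consists of the pairs $p=(\sigma,\tau)$ with $\sigma<\tau\leq\pi$, $\sigma\in C(\sigma)$ and $\tau\in C(\tau)$. We let $(\sigma',\tau')\leq(\sigma,\tau)$ iff $\sigma\leq\sigma'$ and $\tau'\leq\tau$, and put
\[ p^-:=\psi(\sigma),\qquad p^+:=\psi(\tau),\qquad C_p:=C(\sigma). \]
The pair $p$ is $\alpha$-large iff $\alpha\in C_p$ and $\sigma+\Omega^\alpha\leq\tau$.
\item $P_{k+1}$ consists of the pairs $(p,\gamma)$ such that $p\in P_k$ is $\gamma$-large. We let $(p',\gamma')\leq(p,\gamma)$ iff $p'\leq p$ and $\gamma\leq\gamma'$. The pair $(p,\gamma)$ inherits $p^-$, $p^+$ and $C_p$ from $p$. It is $\alpha$-large iff $\alpha\in C_p$ and $p$ is $(\gamma+\Omega^\alpha)$-large.
\end{enumerate}
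\end{definition}

A condition $p$ says that the cut we are building lies between $p^-$ and $p^+$. The condition $(p,\gamma)$ promises in addition that all later conditions from $P_k$ will be $\gamma$-large. For each $k$ these notions are primitive recursive. Note that $C_p\cap\Omega=p^-$, and that $q\leq p$ implies $C_p\subseteq C_q$ and $p^-\leq q^-<q^+\leq p^+$.

We call $R\subseteq P_k$ \emph{open} if $q\leq p\in R$ implies $q\in R$. We call $D\subseteq P_k$ \emph{dense} if for every $\alpha$-large $p\in P_k$ and every $\beta\in C_p\cap\alpha$ there is a $\beta$-large $q\leq p$ in $D$.

\begin{lemma}\label{l:large}\quad
\begin{enumerate}[(1)]
\item If $p\in P_k$ is $\alpha$-large, $\beta\leq\alpha$ and $\beta\in C_p$, then $p$ is $\beta$-large.
\item If $D$ is dense in $P_k$, then $\{(q,\gamma)\in P_{k+1}:q\in D\}$ is dense in $P_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows by induction on $k$ from the closure properties of $C_p$. For (2), let $(p,\gamma)$ be $\alpha$-large and $\beta\in C_p\cap\alpha$. Then $\gamma+\Omega^\beta$ lies in $C_p$ and below $\gamma+\Omega^\alpha$, so $D$ contains a $(\gamma+\Omega^\beta)$-large $q\leq p$. By (1), $q$ is $\gamma$-large. Hence $(q,\gamma)$ is a $\beta$-large condition.
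\end{proof}

\subsection{The generic sequence}

Since $\Mf$ is countable, we can list the definable dense subsets of the orders $P_k$, $k<n$, as $D_0,D_1,\ldots$, with each occurring infinitely often. We choose conditions $p_0,p_1,\ldots$ such that $D_s$ contains the appropriate \emph{projection} of $p_{s+1}$. Here the projections of a condition are the condition itself and its iterated first components.

If $n<\infty$, let $p_0\in P_{n-1}$ arise from $(0,\pi)$ by appending zeros. It is $c$-large. Given a $(c-s)$-large $p_s$, Lemma~\ref{l:large}(2) provides a $(c-s-1)$-large $p_{s+1}\leq p_s$ with a projection in $D_s$.

If $n=\infty$, arrange that $D_s\subseteq P_k$ for some $k\leq s$, and start with $p_0:=(0,\pi)$. Given an $E_{c-2s-1}(1)$-large $p_s\in P_s$, choose an $E_{c-2s-2}(1)$-large $q\leq p_s$ with a projection in $D_s$. Then $p_{s+1}:=(q,0)\in P_{s+1}$ is $E_{c-2s-3}(1)$-large.

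As $c$ is nonstandard, the construction continues for all standard $s$. For $k<n$ let $G_k$ be the set of the projections to $P_k$ of the $p_s$. They form a weakly descending sequence. So an open set that meets $G_k$ contains the projections of almost all $p_s$, whereas a definable dense set contains the projections of infinitely many $p_s$. Let $L$ be the order of the notations below $\Omega$, and
\[ I:=\{\xi:\xi<p^-\text{ for some }p\in G_0\}. \]
This initial segment of $L$ contains $\omega$, has no largest element, and lies below $\delta_n(c)$.

\begin{lemma}[Underspill]\label{l:spill}
For each definable $S\subseteq L$ there is a $p\in G_0$ with $p^-\in S$ or $p^+\notin S$. Furthermore, $p^-\in I$ and $p^+\notin I$ for all $p\in G_0$. Hence every definable set containing $L\setminus I$ meets $I$.
\end{lemma}

\begin{proof}
Let $(\sigma,\tau)$ be $\alpha$-large and $\beta\in C(\sigma)\cap\alpha$. For $\mu:=\sigma+\Omega^\beta$ we have $\mu\in C(\sigma)\subseteq C(\mu)$, and both $(\mu,\tau)$ and $(\sigma,\mu)$ are $\beta$-large. Choose the first if $\psi(\mu)\in S$ and the second otherwise. This shows that the conditions as in the first assertion form a dense set.

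Any $p,q\in G_0$ are comparable, so $q^-<p^+$ and $p^-<q^+$. The former gives $p^+\notin I$. By the latter, the first assertion for $S=\{\xi:p^-<\xi\}$ yields a $q\in G_0$ with $p^-<q^-$.
\end{proof}

Let $R\subseteq P_k$. We say that $(p,\gamma)\in P_{k+1}$ \emph{excludes} $R$ if no $\gamma$-large $r\leq p$ belongs to $R$. By Lemma~\ref{l:large}(1), the conditions that exclude $R$ form an open set.

\begin{lemma}[Negation]\label{l:neg}
Let $k+1<n$ and let $R\subseteq P_k$ be open and definable. Then $G_k\cap R=\varnothing$ iff some element of $G_{k+1}$ excludes $R$.
\end{lemma}

\begin{proof}
If $R$ meets $G_k$ and is excluded by an element of $G_{k+1}$, then by openness some $(p,\gamma)\in G_{k+1}$ excludes $R$ and has $p\in R$. This is absurd, as $p$ is $\gamma$-large.

For the converse it suffices that the $(p,\gamma)$ which have $p\in R$ or exclude $R$ form a dense set. Let $(p,\gamma)$ be $\alpha$-large and $\beta\in C_p\cap\alpha$. If $R$ contains a $(\gamma+\Omega^\beta)$-large $q\leq p$, take $(q,\gamma)$. Otherwise $(p,\gamma+\Omega^\beta)$ excludes $R$, and it is $\beta$-large because $\gamma+\Omega^\beta\cdot2\leq\gamma+\Omega^\alpha$.
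\end{proof}

\begin{lemma}[Least element]\label{l:least}
Let $k+1<n$, and let $R_\xi\subseteq P_k$ be open sets such that the relation $p\in R_\xi$ is $\Sigma^1_n$ definable (just definable if $n=\infty$). If $G_k$ meets $R_\zeta$ for some $\zeta\in I$, then there is a least $\xi$ such that $G_k$ meets $R_\xi$.
\end{lemma}

\begin{proof}
Call $(p,\gamma)\in P_{k+1}$ \emph{active} if $p\in R_\zeta$ and $\zeta<p^-$. Call it \emph{decisive} if, for some $\xi$, we have $p\in R_\xi$ and $(p,\gamma)$ excludes all $R_\eta$ with $\eta<\xi$. The projections of almost all $p_s$ are active, and by Lemma~\ref{l:neg} a decisive element of $G_{k+1}$ yields the assertion. So we only have to show that the conditions which are inactive or decisive form a dense set.

Let $(p,\gamma)$ be $\alpha$-large and $\beta\in C_p\cap\alpha$. If it is inactive, we keep it. Otherwise consider the following $\Sigma^1_n$ property of $\xi$:
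\[ R_\xi\text{ contains a }(\gamma+\Omega^\beta\cdot(\xi+1))\text{-large }q\leq p. \]
Since $\zeta\in C_p\cap\Omega$, the condition $p$ itself shows that $\zeta$ has this property. By $\TIn(\delta_n(c))$ there is a least such $\xi$, say with witness $q$. We have $\xi\leq\zeta<p^-$, so $\xi\in C_p$, and $(q,\gamma+\Omega^\beta\cdot\xi)$ is a $\beta$-large condition below $(p,\gamma)$. If $\eta<\xi$ and $r\leq q$ is $(\gamma+\Omega^\beta\cdot\xi)$-large, then $r$ is $(\gamma+\Omega^\beta\cdot(\eta+1))$-large, and $r\notin R_\eta$ by the minimality of $\xi$. So this condition is decisive.
\end{proof}

\section{Reduction to $\sac+\TIn({<}\theta_n)$}\label{s:reduction}

\subsection{$I$-trees}

In this subsection $\Mf$ is any model of $\sac$, $L$ is a linear order in $\Mf$, and $I$ is an initial segment of $L$ without largest element. We do not require $I$ to be definable, but we assume:
\begin{enumerate}
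\item[(I1)] Some element of $I$ lies above an infinite increasing sequence of $\Mf$.
\item[(I2)] $\Mf$ satisfies $\Sigma^1_1$ transfinite induction along $L$ up to each element of $I$.
\item[(I3)] Every $\Sigma^1_1$ definable subset of $L$ that contains $L\setminus I$ meets $I$.
\end{enumerate}

We code sets by trees as in \cite[VII.3]{Si}. The subtree of $T$ above the node $s$ is written $T^s$, and $T_1\oplus\cdots\oplus T_r$ is the tree with immediate subtrees $T_1,\ldots,T_r$. Following \cite{JR}, $T$ is a \emph{$\xi$-tree} if there is a rank function $f$ from $T$ to the predecessors of $\xi$, that is, one with $f(t)<f(s)$ whenever $t$ properly extends $s$. This property is $\Sigma^1_1$. An \emph{$I$-tree} is a $\xi$-tree of $\Mf$ for some $\xi\in I$.

Let $\Iso(X,T)$ say that $X\subseteq T\times T$ relates $s$ to $t$ exactly if every immediate successor of $s$ is related to one of $t$, and for every immediate successor of $t$ some immediate successor of $s$ is related to it. For each $I$-tree $T$ with rank function $f$ there is exactly one such $X$ in $\Mf$. Indeed, solutions on $\{s:f(s)\leq\eta\}$ are unique by arithmetical transfinite induction. They exist by (I2), since $\Sigma^1_1$ choice lets us join the solutions for all $\eta'<\eta$, after which one arithmetical step remains.

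For $I$-trees $S,T$, let $S=^*T$ mean that the two summands are related in $S\oplus T$, and let $S\in^*T$ mean that $S=^*T^{\langle i\rangle}$ for some $\langle i\rangle\in T$. Arithmetical induction on ranks shows, as in \cite[VII.3.17]{Si}, that the $X$ with $\Iso(X,T)$ is an equivalence relation and that it relates $s$ to $t$ iff $T^s=^*T^t$. Hence we can form the structure $\Hf$ of the $I$-trees modulo $=^*$, with membership $\in^*$.

\begin{lemma}\label{l:trees}
$\Hf$ is a model of $\kp^-+\cnt$ whose second order part is isomorphic to $\Mf$. For each $\Sigma_1$ formula $A$ there is a $\Sigma^1_1$ formula $S_A[\xi,\vec T]$, upward persistent in $\xi\in L$, such that for all $I$-trees $\vec T$,
\[ \Hf\models A[\vec T]\quad\Longleftrightarrow\quad\Mf\models S_A[\xi,\vec T]\text{ for some }\xi\in I. \]
\end{lemma}

\begin{proof}
Given the $X$ with $\Iso(X,T_1\oplus\cdots\oplus T_r)$, a $\Delta_0$ statement $D$ about $T_1,\ldots,T_r$ and their subtrees becomes arithmetical, because bounded quantifiers range over nodes. Quantifying $X$ existentially gives a $\Sigma^1_1$ formula $D^\circ$ which expresses $D$ on $I$-trees. For $A=\exists yD$ we take
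\[ S_A[\xi,\vec T]\;:=\;\exists Y(Y\text{ is a $\xi$-tree}\land D^\circ[Y,\vec T]). \]

Extensionality is built into $\Iso$. Pairs are given by $\oplus$, unions by attaching the subtrees at depth two to a root, and $\Delta_0$ separation by deleting immediate subtrees. Also, $\in$-induction for $\Delta_0$ formulas reduces to arithmetical induction on ranks.

For collection, suppose $\Hf\models(\forall x\in T)A[x]$ with $A=\exists yD$. By $\Sigma^1_1$ choice the formula $(\forall\langle i\rangle\in T)S_A[\xi,T^{\langle i\rangle}]$ is equivalent to a $\Sigma^1_1$ formula. It holds for all $\xi\in L\setminus I$, and so by (I3) for some $\xi\in I$. Choose witnessing $\xi$-trees $Y_i$ together with their rank functions, and attach them to a new root of rank $\xi$. This $I$-tree collects the witnesses.

By (I1), the tree $\omega^*$ of the strictly descending sequences of numbers is an $I$-tree. Its immediate subtrees $i^*$ satisfy $i^*\in^*j^*$ iff $i<j$, so it represents the least limit ordinal of $\Hf$. Each set of $\Mf$ gives a subset of $\omega^*$ by deleting subtrees. Conversely, $\{i:i^*\in^*T\}$ is arithmetical in the relation $X$ for $\omega^*\oplus T$. Forming ordered pairs raises ranks by finitely many steps only, so the graphs of addition and multiplication of $\Mf$ are represented in $\Hf$, where they satisfy the recursion equations. Thus the second order part is $\Mf$. In the same way we represent the injection that sends $T^{\langle i\rangle}$ to $j^*$ for the least $j$ with $T^{\langle j\rangle}=^*T^{\langle i\rangle}$. This gives $\cnt$.
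\end{proof}

\subsection{Models and conservativity}

\begin{theorem}\label{t:models}
Let $1\leq n\leq\infty$ and let $\Mf$ be a countable $\ltwo$ structure with nonstandard numbers. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Mf$ is isomorphic to the second order part of a model of $\kp_n$.
\item $\Mf$ is isomorphic to the second order part of a model of $\kp_n+\cnt$.
\item $\Mf\models\sac+\TIn(\delta_n(c))$ for some nonstandard $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{l:ac} and Corollary~\ref{c:lower}. Assume (iii), and take $L$, $I$ and $G_k$ from Section~\ref{s:generic}. Then (I1) and (I2) hold, and (I3) follows from Lemma~\ref{l:spill}. By Lemma~\ref{l:trees} it remains to verify $\in$-induction for $\Phi_n$ formulas in $\Hf$.

\medskip\noindent
\emph{Case 1: $n\geq2$.} Say that an $\ltwo$ formula $R[p,\vec T]$ \emph{represents} $A$ on $P_k$ if it defines an open subset of $P_k$ for all $\vec T$, and if for all $I$-trees $\vec T$
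\[ \Hf\models A[\vec T]\quad\Longleftrightarrow\quad\Mf\models R[p,\vec T]\text{ for some }p\in G_k. \]
We claim that for $k+1<n$ every $\Pi_{k+1}$ formula is represented on $P_k$ by a $\Pi^1_{k+1}$ formula, and every $\Sigma_{k+2}$ formula by a $\Sigma^1_{k+2}$ formula. This follows by induction on $k$ from three observations.
\begin{itemize}
\item If $A$ is $\Sigma_1$, then $\neg S_A[p^+,\vec T]$ represents $\neg A$ on $P_0$, by Lemma~\ref{l:spill} and the persistence of $S_A$.
\item If $R$ represents $A$ on $P_k$, then $\exists Y(Y\text{ is a $p^-$-tree}\land R[p,Y,\vec T])$ represents $\exists yA$ on $P_k$, since the $p^-$ with $p\in G_k$ lie in $I$ and are cofinal in it.
\item If $R$ represents $A$ on $P_k$, then ``$q$ excludes $\{p:R[p,\vec T]\}$'' represents $\neg A$ on $P_{k+1}$, by Lemma~\ref{l:neg}. This formula is $\Pi^1_{k+2}$ if $R$ is $\Sigma^1_{k+2}$.
\end{itemize}
Now let $A[x]$ be a $\Sigma_{k+2}$ formula with parameters that is satisfiable in $\Hf$, where $k=n-2$ if $n$ is finite and $k$ is arbitrary otherwise. We need an $\in$-minimal solution. With $R$ representing $A$ on $P_k$, put
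\[ R_\xi:=\{p\in P_k:\exists T(T\text{ is a $\xi$-tree}\land R[p,T])\}. \]
For $\xi\in I$, this set meets $G_k$ iff some $\xi$-tree satisfies $A$ in $\Hf$. By Lemma~\ref{l:least} there is a least such $\xi$, say with witness $T$ and rank function $f$. The immediate subtrees of $T$ are $f(\langle\rangle)$-trees, and $f(\langle\rangle)<\xi$. So none of them satisfies $A$.

\medskip\noindent
\emph{Case 2: $n=1$.} Let $A[x]$ be a $\Sigma_1$ formula with parameters and $S:=S_A$. Suppose that $\Hf\models\neg A[T]$, where $T$ is a $\zeta$-tree with rank function $f$ and $\zeta\in I$. Let $D$ consist of those $q\in P_0$ for which $q^-\leq\zeta$, or $S[q^-,T]$, or there is a node $s\in T$ such that
\begin{equation}\label{e:min}
\neg S[q^+,T^s],\quad\text{and}\quad S[q^-,T^t]\text{ for all immediate successors $t$ of $s$}.
\end{equation}
To see that $D$ is dense, let $p=(\sigma,\tau)$ be $\alpha$-large and $\beta\in C_p\cap\alpha$. We may assume $\zeta<p^-$. Put $\mu_\eta:=\sigma+\Omega^\beta\cdot\eta\in C_p$ for $\eta\leq\zeta$. Then $(\mu_\zeta,\tau)$ and all $(\mu_\eta,\mu_{\eta+1})$ with $\eta<\zeta$ are $\beta$-large conditions below $p$. By $\Sigma^1_1$ choice,
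\[ (\forall s\in T)(f(s)=\eta\to S[\psi(\mu_{\eta+1}),T^s]) \]
is a $\Sigma^1_1$ property of $\eta$. If it holds for all $\eta<\zeta$, then $(\mu_\zeta,\tau)\in D$. Otherwise $\Sigma^1_1$ transfinite induction gives a least $\eta$ for which it fails, and $(\mu_\eta,\mu_{\eta+1})\in D$.

So there is a $q\in G_0\cap D$ with $\zeta<q^-$. Since $q^-\in I$, the statement $S[q^-,T]$ is false, and \eqref{e:min} holds for some $s$. As $q^+\notin I$, the tree $T^s$ is an $\in$-minimal counterexample to $A$.
\end{proof}

\begin{theorem}\label{t:cons}
For $1\leq n\leq\infty$, every $\ltwo$ theory $T$ and every $\ltwo$ sentence $F$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\kp_n+T^*\vdash F^*$.
\item $\kp_n+\cnt+T^*\vdash F^*$.
\item $T+\sac+\TIn({<}\theta_n)\vdash F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~\ref{s:lower}, (iii) implies (i), and (i) trivially implies (ii). Suppose that (iii) fails and let $c$ be a new constant. By compactness,
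\[ T+\neg F+\sac+\TIn(\delta_n(c))+\{m<c:m\in\mathbb N\} \]
has a countable model. Theorem~\ref{t:models} extends it to a model of $\kp_n+\cnt+T^*+\neg F^*$.
\end{proof}

So the pattern found in \cite{JR}, that the second order theorems of $\kp+T^*$ are those of $T+\TI({<}\BH)$, holds precisely when the latter theory proves $\sac$. For example, it holds for $\Sigma^1_1$ choice and $\Sigma^1_1$ dependent choice. It fails for $\aca$, because the arithmetical sets do not satisfy $\Sigma^1_1$ choice.

Since $\pca$ proves $\Sigma^1_1$ choice, Remark~\ref{r:param} gives the following corollary. Its case $n=\infty$ is the main theorem of \cite{JR}.

\begin{corollary}\label{c:pca}
$\kp_n+\pcas$ and $\pca+\TIn({<}\theta_n)$ prove the same $\ltwo$ sentences.
\end{corollary}

For $n=1$ the second theory is just $\pca$, which proves each $\delta<\theta_1$ to be well-founded and turns $\Sigma^1_1$ classes into sets.

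\section{The ordinal of $\kp_n+\pcas$}\label{s:ordinal}

The proof-theoretic ordinal of a theory is the supremum of the order types of the primitive recursive orderings that it proves to be well-orderings. By Corollary~\ref{c:pca} we can work entirely with second order arithmetic.

\subsection{Well-ordering proof}

\begin{lemma}\label{l:wop}
For $\omega\leq\delta<\BH$, the theory $\pca+\Pi^1_2\text{-}\TI(\delta+1)$ proves that the notations below $\psi_0(\Omega_\omega\cdot\delta)$ are well-ordered.
\end{lemma}

\begin{proof}
We argue in this theory. It has $\Pi^1_2$ and hence $\Sigma^1_2$ induction on the natural numbers. Put $W_0:=\varnothing$ and
\[ M_k:=\{\alpha:K_k(\alpha)\subseteq W_k\},\qquad
   W_{k+1}:=\text{the well-founded part of }M_k\cap\Omega_{k+1}. \]
The well-founded part is the unique well-ordered and progressive initial segment. So being the sequence $(W_0,\ldots,W_m)$ is a $\Pi^1_1$ property, and by $\Sigma^1_2$ induction this sequence exists for all $m$. Consequently, membership in $M:=\bigcap_kM_k$ is $\Pi^1_2$, and so is $\forall kA_k[\alpha]$, where
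\[ A_k[\alpha]\;:=\;C_k(\alpha)\cap M_k\cap\Omega_{k+1}\subseteq W_{k+1}. \]
Note that $A_k[\alpha]$ implies $A_k[\xi]$ for $\xi\leq\alpha$.

A notation belongs to $M_k$ iff its exponents do. Two inductions along $W_{k+1}$ therefore show that this set is closed under $+$ and $\xi\mapsto\omega^\xi$. Each $\alpha<\Omega_k$ is built by Cantor normal forms from $K_k(\alpha)$ and the $\Omega_j$ with $j<k$. By induction on $k$ it follows that $M_k\cap\Omega_k=W_k$ and $W_k\cup\{\Omega_k\}\subseteq W_{k+1}$. Also $M_{k+1}\subseteq M_k$, because $K_k(\alpha)$ is the union of the $K_k(\eta)$ with $\eta\in K_{k+1}(\alpha)$. Hence $M\cap\Omega_k=W_k$. Since $K_j(\psi_j(\xi))=K_j(\xi)$ and $W_{j+1}$ is progressive,
\begin{equation}\label{e:psi}
\xi\in M\cap C_j(\xi)\ \text{ and }\ A_j[\xi]\quad\Longrightarrow\quad\psi_j(\xi)\in M.
\end{equation}
From this we obtain
\begin{equation}\label{e:prog}
(\forall\xi\in M\cap\alpha)\forall jA_j[\xi]\quad\Longrightarrow\quad\forall kA_k[\alpha].
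\end{equation}
Indeed, under the premise, induction on length shows $C_k(\alpha)\cap M_k\subseteq M$. Only terms $\psi_j(\xi)$ need attention. For $j<k$ they lie in $W_k$. For $j\geq k$ we have $\xi\in C_k(\alpha)\cap M_k\cap\alpha$, so $\xi\in M$ and \eqref{e:psi} applies.

We prove $\forall kA_k[\Omega_\omega\cdot\eta]$ by transfinite induction on $\eta\leq\delta$. For $\eta=\delta$ and $k=0$ this is the lemma. Zero and limits are covered by \eqref{e:prog}. For the successor step let $\gamma:=\Omega_\omega\cdot\eta$ and assume $\forall jA_j[\gamma]$. By \eqref{e:prog} it suffices to show, for each $m\geq1$, that
\[ (\forall\beta\in W_m)(\forall k<m)A_k[\gamma+\beta]. \]
As the inner formula is arithmetical in $(W_0,\ldots,W_m)$, we can use a side induction on $\beta\in W_m$. Given $\beta$ and $k<m$, we show by induction on length that
\[ C_k(\gamma+\beta)\cap M_k\cap C_m(\gamma)\subseteq M. \]
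This is enough because $\Omega_{k+1}\subseteq C_m(\gamma)$. As before, we need only consider a term $\psi_j(\xi)$ with $j\geq k$. Then $\xi\in C_k(\gamma+\beta)\cap M_k$ and $\xi<\gamma+\beta$.

Suppose $\xi\leq\gamma$. Then $A_j[\xi]$ holds. Moreover $\xi\in C_m(\gamma)$, by Lemma~\ref{l:ord}(4) if $j\geq m$, and since $\xi\in C_j(\xi)$ if $j<m$. Hence $\xi\in M$.

Suppose $\xi>\gamma$. Then $j<m$ by Lemma~\ref{l:ord}(4), and $\xi=\gamma+\beta'$ with $\beta'<\beta$. As $\eta,\beta'<\Omega_m$, we have $\xi\in C_m(\gamma)$, and again $\xi\in M$. Thus $\beta'\in M\cap\Omega_m=W_m$, and the side induction hypothesis gives $A_j[\xi]$.

In both cases \eqref{e:psi} yields $\psi_j(\xi)\in M$.
\end{proof}

\subsection{Embedding}

Let $\Lc_0$ be the language of first order arithmetic with the primitive recursive relations and a free unary relation symbol $U$. We obtain $\Lc_{k+1}$ by adding a new unary relation symbol $Q_R$ of \emph{level} $k+1$ for every $\Lc_k$ formula $R[y,x]$ with no further free variables. It stands for the well-founded part of $R$. Let $\Lc:=\bigcup_k\Lc_k$. Formulas are in negation normal form, and closed terms are identified with their values. We write
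\[ \Ac_R[F,t]:=\forall y(\neg R[y,t]\lor F[y]),\qquad \Prog_R[F]:=\forall x(\neg\Ac_R[F,x]\lor F[x]). \]
The Tait calculus $\Zs$ derives finite sets of $\Lc$ sentences by the rules for $\land$, $\lor$, $\exists$, the $\omega$-rule and cut. Its axioms are the sets that contain a true arithmetical literal or include one of
\[ \{\neg A,A\},\qquad\{\Prog_R[Q_R]\},\qquad\{\neg\Prog_R[F],\neg Q_R(t),F[t]\}. \]
For a primitive recursive ordering $\lhd$, the sentence $\TI(\lhd,U)$ expresses transfinite induction along $\lhd$ for $U$.

\begin{lemma}\label{l:emb}
Let $\theta\leq\BH$ be an $\varepsilon$-number. If $\pca+\TI({<}\theta)$ proves that $\lhd$ is a well-ordering, then $\TI(\lhd,U)$ has a derivation in $\Zs$ of height less than $\theta$.
\end{lemma}

\begin{proof}
Extend $\Zs$ by set quantifiers, with $\forall XA[X]$ inferred from all $A[F]$ and $\exists XA[X]$ from some $A[F]$. Here $F$ ranges over the $\Lc$ formulas with one free variable. Formulas without set quantifiers have degree $0$, and the degree of any other formula is one more than the maximal degree of its immediate subformulas. Substituting $F$ for $X$ preserves degrees.

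Over $\aca$, $\Pi^1_1$ comprehension is equivalent to the statement that every binary relation has a least progressive set. This statement has a derivation of finite height, with $Q_R$ as witness for the instance $R$. So do the instances of arithmetical comprehension. Induction on the natural numbers and the instances of $\TI(\delta)$ have their usual derivations, of height less than $\omega\cdot(\delta+\omega)$. A finite proof therefore turns into a derivation of $\TI(\lhd,U)$ of height less than $\theta$ whose cuts have bounded degree.

The main formulas of all axioms have degree $0$. So ordinary cut elimination removes the cuts of positive degree at the cost of finitely many exponentiations. The resulting derivation contains no set quantifiers.
\end{proof}

Next we ramify $\Zs$. For $Q_R$ of level $k+1$ we introduce symbols $Q_R^\xi$, $\xi\leq\Omega_{k+1}$, of the same level, and identify $Q_R$ with $Q_R^{\Omega_{k+1}}$. Every sentence other than a literal of $\Lc_0$ is regarded as a disjunction or, dually, as a conjunction:
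\[ A_0\lor A_1\simeq\bigvee_{\iota<2}A_\iota,\qquad
   \exists xA[x]\simeq\bigvee_{\iota<\omega}A[\iota],\qquad
   Q_R^\xi(t)\simeq\bigvee_{\iota<\xi}\Ac_R[Q_R^\iota,t]. \]
The literals of $\Lc_0$ have rank $0$. For $Q_R$ of level $k+1$, both $Q_R^\xi(t)$ and its negation have rank $\Omega_k+\omega\cdot(1+\xi)$. Connectives and quantifiers add one to the rank. The components of a sentence then have smaller rank, and the sentences of rank $\Omega_{k+1}$ are the $Q_R(t)$ of level $k+1$ and their negations. Let $|\Gamma|$ be the set of the superscripts $\xi$ that occur in $\Gamma$.

We control derivations by operators as in Buchholz \cite{Bu92}. For a finite set $\Theta$ of ordinals, let $\Hc_\gamma(\Theta)$ be the closure of $\Theta\cup\{\Omega_\nu:\nu\leq\omega\}$ under $+$, $\xi\mapsto\omega^\xi$, passage to the exponents of Cantor normal forms, and $\xi\mapsto\psi_j(\xi)$ for $\xi\leq\gamma$ with $\xi\in C_j(\xi)$. Then
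\begin{equation}\label{e:H}
C_0(\gamma+1)\subseteq\Hc_\gamma(\Theta),\qquad\text{and}\qquad
\Hc_\gamma(\Theta)\subseteq C_k(\gamma')\ \text{ if }\gamma<\gamma'\text{ and }\Theta\subseteq C_k(\gamma').
\end{equation}

\begin{definition}
The relation $\gamma,\Theta\der{\alpha}{\rho}\Gamma$ holds if $\{\alpha\}\cup|\Gamma|\subseteq\Hc_\gamma(\Theta)$ and one of the following clauses applies, with all $\alpha_\iota<\alpha$.
\begin{itemize}
\item[(Ax)] $\Gamma$ contains a true arithmetical literal, or both $U(t)$ and $\neg U(t)$.
\item[$(\bigwedge)$] $\Gamma$ contains $A\simeq\bigwedge_{\iota<\lambda}A_\iota$, and $\gamma,\Theta\cup\{\iota\}\der{\alpha_\iota}{\rho}\Gamma,A_\iota$ for all $\iota<\lambda$.
\item[$(\bigvee)$] $\Gamma$ contains $A\simeq\bigvee_{\iota<\lambda}A_\iota$, and $\gamma,\Theta\der{\alpha_0}{\rho}\Gamma,A_\iota$ for some $\iota\in\Hc_\gamma(\Theta)\cap\lambda$. If $A$ is atomic, we require $\iota<\alpha$.
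\item[(Cl)] $\Gamma$ contains $Q_R(t)$, and $\gamma,\Theta\der{\alpha_0}{\rho}\Gamma,\Ac_R[Q_R,t]$.
\item[(Cut)] $\gamma,\Theta\der{\alpha_0}{\rho}\Gamma,B$ and $\gamma,\Theta\der{\alpha_0}{\rho}\Gamma,\neg B$ for some $B$ with $\rk(B)<\rho$.
\end{itemize}
\end{definition}

All of $\gamma,\Theta,\alpha,\rho,\Gamma$ can be increased as long as $\{\alpha\}\cup|\Gamma|\subseteq\Hc_\gamma(\Theta)$ holds. We use such weakenings tacitly.

\begin{lemma}\label{l:basic}
In (1)--(3) the parameters $\gamma,\Theta$ are fixed and omitted. In (2) and (3), $Q_R$ has level $k+1$ and $\beta\in\Hc_\gamma(\Theta)\cap\Omega_{k+1}$.
\begin{enumerate}[(1)]
\item If $B$ is a disjunction whose rank $\rho$ is none of the $\Omega_j$, then $\der{\alpha}{\rho}\Gamma,\neg B$ and $\der{\alpha'}{\rho}\Gamma,B$ imply $\der{\alpha+\alpha'}{\rho}\Gamma$.
\item If $\der{\alpha}{\rho}\Gamma,A$ and $\alpha\leq\beta$, then $\der{\alpha}{\rho}\Gamma,A^\beta$, where $A^\beta$ has $Q_R^\beta$ in place of the positive occurrences of $Q_R$.
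\item If $\der{\alpha}{\rho}\Gamma,\neg Q_R(t)$, then $\der{\alpha}{\rho}\Gamma,\neg Q_R^\beta(t)$.
\item If $\Gamma$ is an axiom of $\Zs$, then $0,\varnothing\der{\Omega_m}{0}\Gamma$ for all sufficiently large $m<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\alpha'$. The formula $B$ is not the main formula of (Cl). If it is inferred from $B_\iota$, then $\iota\in\Hc_\gamma(\Theta)$, so inversion gives $\der{\alpha}{\rho}\Gamma,\neg B_\iota$. Apply the induction hypothesis and cut $B_\iota$.

(2) Use induction on $\alpha$. An inference $(\bigvee)$ with main formula $A=Q_R(t)$ remains correct because $\iota<\alpha\leq\beta$. If $A$ is the main formula of (Cl), two uses of the induction hypothesis give $\der{\alpha_0}{\rho}\Gamma,Q_R^\beta(t),\Ac_R[Q_R^{\alpha_0},t]$, and we apply $(\bigvee)$ with $\iota=\alpha_0$. The other cases are immediate.

(3) Use induction on $\alpha$ and discard the premises with $\iota\geq\beta$.

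(4) Induction on the rank gives $0,\Theta\der{2\cdot\rk(A)}{0}\neg A,A$ whenever $|A|\subseteq\Hc_0(\Theta)$. With (Cl) this yields $\Prog_R[Q_R]$. Let $\Omega_l$ exceed the ranks of $F[t]$ and $Q_R(t)$. By induction on $\xi$,
\[ 0,\{\xi\}\der{\Omega_l+\omega\cdot\xi}{0}\neg\Prog_R[F],\neg Q_R^\xi(t),F[t]\quad\text{for all }t. \]
Indeed, for $\iota<\xi$, a fixed finite number of inferences leads from the induction hypothesis and tautologies first to $\neg\Prog_R[F],\neg\Ac_R[Q_R^\iota,t],\Ac_R[F,t]$ and then to $\neg\Prog_R[F],\neg\Ac_R[Q_R^\iota,t],F[t]$. Now apply $(\bigwedge)$. The largest value of $\xi$ gives the remaining axiom.
\end{proof}

\subsection{Collapsing}

Call $\Gamma$ a \emph{$k$-sequent} if its symbols $Q_R^\xi$ have level at most $k+1$ and those with $\xi=\Omega_{k+1}$ occur only positively. This property passes to the premises of all rules other than (Cut). It is preserved by increasing $k$ and by adding sentences of rank less than $\Omega_{k+1}$. The next lemma adapts the collapsing theorem of \cite{Bu92}. It incorporates predicative cut elimination, so that no Veblen function is needed.

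\begin{lemma}[Collapsing]\label{l:coll}
Let $\Gamma$ be a $k$-sequent, $k<m<\omega$, and $\alpha,\rho<\Omega_m$. Assume $\gamma,\rho\in\Hc_\gamma(\Theta)$ and $\Theta\subseteq C_k(\gamma+1)$. Then, for $\ah:=\gamma+\omega^{\Omega_m\cdot\rho+\alpha}$,
\[ \gamma,\Theta\der{\alpha}{\rho}\Gamma\quad\Longrightarrow\quad\ah,\Theta\der{\psi_k(\ah)}{\Omega_k+1}\Gamma. \]
\end{lemma}

\begin{proof}
Fix $m$ and use induction on $\Omega_m\cdot\rho+\alpha$, for all $k,\gamma,\Theta,\Gamma$ simultaneously. By \eqref{e:H} we have $\ah\in\Hc_\gamma(\Theta)\subseteq C_k(\ah)$, and so $\psi_k(\ah)\in\Hc_{\ah}(\Theta)$. Moreover,
\begin{equation}\label{e:below}
\Hc_{\gamma'}(\Theta')\cap\Omega_{k+1}\subseteq\psi_k(\ah)\qquad\text{if }\gamma'<\ah\text{ and }\Theta'\subseteq C_k(\gamma+1).
\end{equation}
In particular, the heights obtained by applying the induction hypothesis to a premise, with the same $k$, are less than $\psi_k(\ah)$. This settles (Ax) and (Cl). It also settles $(\bigvee)$, where \eqref{e:below} gives $\iota<\psi_k(\ah)$. In the case of $(\bigwedge)$, the length $\lambda$ of the conjunction lies in $C_k(\gamma+1)\cap\Omega_{k+1}$, because $\Gamma$ is a $k$-sequent. So $\Theta\cup\{\iota\}\subseteq C_k(\gamma+1)$ for all $\iota<\lambda$, and the induction hypothesis applies to every premise.

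Now consider a cut with formula $B$ of rank $\rho'<\rho$. Note that $\rho'\in\Hc_\gamma(\Theta)$. If $\rho'\leq\Omega_k$, we apply the induction hypothesis and repeat the cut. Otherwise $\Omega_j<\rho'\leq\Omega_{j+1}$ for some $j$ with $k\leq j<m$, and we may assume that $B$ is a disjunction. Put
\[ \gamma_0:=\gamma+\omega^{\Omega_m\cdot\rho+\alpha_0},\qquad
   \gamma_1:=\gamma_0+\omega^{\Omega_m\cdot\rho+\alpha_0},\qquad \beta:=\psi_j(\gamma_0). \]
Since $\Gamma,B$ is a $j$-sequent, the induction hypothesis gives $\gamma_0,\Theta\der{\beta}{\Omega_j+1}\Gamma,B$. We claim that
\begin{equation}\label{e:red}
\gamma_1,\Theta\der{\beta'}{\rho'}\Gamma\qquad\text{for some }\beta'<\Omega_m.
\end{equation}

If $\rho'<\Omega_{j+1}$, then $\Gamma,\neg B$ is a $j$-sequent as well and can be treated in the same way. Lemma~\ref{l:basic}(1) gives \eqref{e:red} with $\beta'=\beta+\beta$.

If $\rho'=\Omega_{j+1}$, then $B$ is some $Q_R(t)$ of level $j+1$. Lemma~\ref{l:basic}(2) and (3) yield
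\[ \gamma_0,\Theta\der{\beta}{\Omega_j+1}\Gamma,Q_R^\beta(t)\qquad\text{and}\qquad
   \gamma_0,\Theta\der{\alpha_0}{\rho}\Gamma,\neg Q_R^\beta(t). \]
The second sequent is a $j$-sequent. The induction hypothesis, with $\gamma_0$ in place of $\gamma$, gives $\gamma_1,\Theta\der{\psi_j(\gamma_1)}{\Omega_j+1}\Gamma,\neg Q_R^\beta(t)$. Since $\rk(Q_R^\beta(t))<\rho'$, a cut yields \eqref{e:red} with $\beta'=\psi_j(\gamma_1)+1$.

Finally, $\Omega_m\cdot\rho'+\beta'<\Omega_m\cdot\rho$ and $\gamma_1\in\Hc_\gamma(\Theta)$. So the induction hypothesis applies to \eqref{e:red} with the original $k$. As $\gamma_1+\omega^{\Omega_m\cdot\rho'+\beta'}<\ah$, the assertion follows.
\end{proof}

The levels in a derivation of $\Zs$ need not be bounded. However, each single cut can be collapsed at a cost of less than $\Omega_\omega$, and this accounts for the product in the conjecture.

\begin{lemma}\label{l:final}
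Let $\alpha<\BH$ and $\gamma_\alpha:=\Omega_\omega\cdot(1+\alpha)$. If a $k$-sequent $\Gamma$ has a derivation in $\Zs$ of height at most $\alpha$, then $\gamma_\alpha,\varnothing\der{\psi_k(\gamma_\alpha)}{\Omega_k+1}\Gamma$.
\end{lemma}

\begin{proof}
As $\BH\subseteq C_0(\Omega_\omega)$, we have $\gamma_\alpha\in C_0(\Omega_\omega)$. Hence $\gamma_\alpha$ and all $\psi_j(\gamma_\alpha)$ belong to $\Hc_{\gamma_\alpha}(\varnothing)$, and $\psi_j(\gamma_\alpha)$ is strictly increasing in $\alpha$. We use induction on $\alpha$, for all $k$ simultaneously.

For an axiom, Lemmas~\ref{l:basic}(4) and~\ref{l:coll} give $\gamma',\varnothing\der{\psi_k(\gamma')}{\Omega_k+1}\Gamma$ with $\gamma'<\Omega_\omega\leq\gamma_\alpha$. The logical rules are instances of $(\bigwedge)$ and $(\bigvee)$. For a cut with formula $B$ and premises of height at most $\alpha_0<\alpha$, choose $j\geq k$ with $\rk(B)\leq\Omega_j$. The induction hypothesis for $j$ and a cut give
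\[ \gamma_{\alpha_0},\varnothing\der{\psi_j(\gamma_{\alpha_0})+1}{\Omega_j+1}\Gamma. \]
Lemma~\ref{l:coll} with $m=j+1$ turns this into $\gamma',\varnothing\der{\psi_k(\gamma')}{\Omega_k+1}\Gamma$, where $\gamma'<\gamma_{\alpha_0}+\Omega_\omega\leq\gamma_\alpha$.
\end{proof}

\begin{theorem}\label{t:ordinal}
For $2\leq n\leq\infty$, the proof-theoretic ordinal of $\kp_n+\pcas$ is $\psi_0(\Omega_\omega\cdot\theta_n)$. In particular, $\kp+\pcas$ and $\pca+\TI({<}\BH)$ have the ordinal $\psi_0(\Omega_\omega\cdot\BH)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:pca} we may consider $\pca+\TIn({<}\theta_n)$. The lower bound follows from Lemma~\ref{l:wop} and the continuity of $\psi_0$.

Suppose that this theory proves $\lhd$ to be a well-ordering. Lemmas~\ref{l:emb} and~\ref{l:final}, with $k=0$, give an $\alpha<\theta_n$ and a derivation of $\TI(\lhd,U)$ of height $\beta:=\psi_0(\gamma_\alpha)$ whose cut formulas are literals of $\Lc_0$. This is a derivation in ordinary $\omega$-logic. Removing the cuts leaves the height at most $2^\beta=\beta$. By the boundedness theorem for $\omega$-logic (see \cite[Chapter~6]{Po}), a cut-free derivation of $\TI(\lhd,U)$ of height $\beta$ bounds the order type of $\lhd$ by $2^\beta$. And $2^\beta=\beta<\psi_0(\Omega_\omega\cdot\theta_n)$.
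\end{proof}

\section{Extensions}

Theorem~\ref{t:models} leaves out $\omega$-models and uncountable models. We discuss both for $\kp$. The former require only classical facts about admissible sets, and with them the description of the countable second order parts of models of $\kp$ is complete.

We use the following observation twice. Suppose that a model of $\kp$ has order types for all well-orderings of its second order part. Then translations of $\Pi^1_1$ formulas, and hence of $\Sigma^1_2$ formulas, are equivalent in it to $\Sigma_1$ formulas. So $\Delta$ separation yields $\dca$.

\begin{theorem}
An $\omega$-model $\Mf$ is the second order part of a model of $\kp$ iff one of the following holds:
\begin{enumerate}[(i)]
\item $\Mf$ is a $\beta$-model of $\dca$.
\item $\Mf$ satisfies $\sac$ and contains a linear order whose ill-founded part is not $\Sigma^1_1$ definable in $\Mf$.
\end{enumerate}
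\end{theorem}

\begin{proof}
Let $\Mf$ be the second order part of a model of $\kp$. By the truncation lemma \cite[II.8]{Ba} we may assume that this model is an admissible set $\mathbb A$. The well-founded part of a linear order in $\mathbb A$ consists of the points whose sets of predecessors are isomorphic in $\mathbb A$ to ordinals, so it is $\Sigma_1$. If $\Mf$ is a $\beta$-model, the observation gives (i). Otherwise $\Mf$ regards some ill-founded $L$ as a well-ordering. If its ill-founded part were $\Sigma^1_1$ definable, it would belong to $\Mf$ by $\Delta$ separation, which is impossible. So (ii) holds.

Conversely, assume (i). The sets coded by the well-founded trees of $\Mf$ form a transitive model with second order part $\Mf$, and its $\Sigma_1$ formulas translate into $\Sigma^1_2$ formulas \cite[VII.3]{Si}. It satisfies collection because $\dca$ proves $\Sigma^1_2$ choice \cite[VII.6]{Si}. In case (ii), let $I$ be the well-founded part of the given order. As $I$ is not arithmetical in that order, it has no largest element and its order type exceeds $\omega$. So (I1)--(I3) hold. The model $\Hf$ of Lemma~\ref{l:trees} is well-founded and therefore satisfies $\kp$.
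\end{proof}

\begin{theorem}
There is an uncountable $\ltwo$ structure that satisfies condition (iii) of Theorem~\ref{t:models} for $n=\infty$ but is not the second order part of a model of $\kp$.
\end{theorem}

\begin{proof}
Let the columns of $Y\subseteq\mathbb N$ enumerate the least $\beta$-model $\Mf_0$ of $\pca$, which consists of the sets recursive in finite iterates of the hyperjump \cite[VII.1]{Si}. It does not satisfy $\dca$, since it lacks the $\omega$-th hyperjump. By a theorem of Schmerl (see \cite[Section~2.2]{KS}), $(\mathbb N,+,\cdot,Y)$ has an uncountable elementary extension $\Kf$ that is rather classless. This means that a subset of $\Kf$ is definable in $\Kf$ whenever all its bounded initial parts are coded. Let $\Mf$ be the $\ltwo$ structure given by the columns of $Y$ in $\Kf$. It is elementarily equivalent to $\Mf_0$, and so it satisfies (iii).

Suppose that $\Mf$ is the second order part of $\Nf\models\kp$, and let $L$ be a well-ordering in the sense of $\Mf$. Consider the class of those points of $L$ whose sets of predecessors have an order type in $\Nf$. It is progressive. By induction in $\Nf$ its parts below any number are coded, so it is definable in $\Kf$. Since $\Mf_0$ is a $\beta$-model, $\Kf$ satisfies transfinite induction along $L$ for all its formulas, by elementarity. So the class is all of $L$, and $L$ has an order type in $\Nf$. The observation now gives $\Mf\models\dca$, a contradiction.
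\end{proof}

The fragments $\kp_n$ with finite $n$ were analyzed earlier by Rathjen \cite{Ra1,Ra2} with respect to their $\Pi_2$ theorems, and the well-ordering argument of Lemma~\ref{l:wo} is of the kind used for the lower bounds in such analyses. Theorem~\ref{t:cons} concerns second order sentences of every complexity, which is why it survives the addition of an arbitrary $T$. We have not determined the second order parts of the fragments with $\in$-induction for $\Pi_1$ formulas or for $\Sigma_n$ formulas with $n\geq2$.

\end{document}
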